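# Quantization of geometric classical r-matrices by commuting flows

Claude

*Autonomous unpublished manuscript*

**Abstract.** Etingof and Soloviev proved that every geometric classical r-matrix has a geometric quantization. We give a short proof from the definitions. The classical Yang–Baxter equation says that certain explicit vector fields on $X^n$ commute, and the quantum R-matrix is read off from their flows. The proof uses no auxiliary Lie algebra, cocycle, Campbell–Hausdorff formula or result on set-theoretical solutions. With one formula changed, it also proves the non-unitary theorem of Etingof and Graña.

## 1. Introduction

### The theorem

Let $X$ be a smooth affine variety over $\mathbb C$ and put $A=\mathbb C[X]$, so that $\mathbb C[X^n]=A^{\otimes n}$. A *formal diffeomorphism* of $X^n$ is an algebra homomorphism $A^{\otimes n}\to A^{\otimes n}[[\hbar]]$ that is the identity modulo $\hbar$. For a derivation $r$ of $A\otimes A$, put
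$$\mathrm{CYB}(r)=[r_{12},r_{13}]+[r_{12},r_{23}]+[r_{13},r_{23}].$$

**Theorem 1** (Etingof–Soloviev [ES]). *Let $r$ be a derivation of $A\otimes A$ with $\mathrm{CYB}(r)=0$ and $r+r_{21}=0$. Then there is a formal diffeomorphism $R$ of $X^2$ such that*
$$R=1+\hbar r+O(\hbar^2),\qquad RR_{21}=1,\qquad R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}.$$

### Previous results

The general quantization theorems of Drinfeld [D] and Etingof–Kazhdan [EK] do not assert that $R$ is an algebra homomorphism. The proof of Theorem 1 in [ES] has three stages.

1. From $r$ one extracts a finite-dimensional Lie algebra, a module over it, and a bijective 1-cocycle.
2. One exponentiates these to a formal group with a bijective 1-cocycle, and inverts that cocycle.
3. One applies a formal-group version of a result of Etingof, Schedler and Soloviev [ESS, §2.4]. It turns these data, together with an equivariant map from $X$ to the module, into a solution of the quantum Yang–Baxter equation.

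Etingof and Graña [EG] proved the theorem without the unitarity conditions. They follow the same plan, using two Lie algebras and Soloviev's bijective cocycle 7-tuples [S].

There are other languages for the individual stages. Cycle sets [Ru] streamline the third, and the integration of pre-Lie and post-Lie algebras [AG, BGST] corresponds to the second. I know of no earlier proof of either theorem that avoids constructing and integrating such an auxiliary algebra.

### What is new

The proof in Section 2 dispenses with all three stages. It uses the classical Yang–Baxter equation once, in a one-line computation, and it needs no rule for multiplying exponentials beyond $e^{a+b}=e^ae^b$ for commuting $a,b$. It relies on no cited result.

It also gives a direct recipe for $R$. Let $b(x,y)\in T_yX$ be the second component of the vector field $r$. Run the system
$$\dot x=b(x,x),\qquad \dot y=b(x,y)$$
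for the formal time $\hbar$, starting at $(x,y)$, and let $\sigma_x(y)$ be the final value of the second coordinate. Then $R$ is the pullback by the map
$$\bigl(\sigma_y(x),\,y\bigr)\longmapsto\bigl(x,\,\sigma_x(y)\bigr).\tag{1}$$

Section 3, which is not needed for Theorem 1, proves the theorem of [EG] in the same way. Neither proof uses smoothness or finite generation: $A$ may be any commutative unital algebra over a field of characteristic zero.

Some ingredients have familiar antecedents. Step 1 below is a variant of the commutativity of the Gaudin Hamiltonians [G]. The maps $J[w]$ are analogues of the triangular maps used in [ESS] to untwist the action of the symmetric group. Step 2 is a form of "consistency around a cube" [ABS]. The new ingredient is the family of vector fields (2), whose flows produce the cube directly from $r$.

## 2. Proof of Theorem 1

### Notation

We write elements of $A^{\otimes n}$ as functions $F(x_1,\dots,x_n)$, and put $f_i=f(x_i)$ for $f\in A$. The elements $f_i$ generate $A^{\otimes n}$. A derivation or a formal diffeomorphism can be prescribed independently on each tensor factor, and is determined by these restrictions.

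All maps are extended $\hbar$-linearly and continuously to power series. Formal diffeomorphisms then form a group, which contains $e^{\hbar D}$ for every derivation $D$.

Any map $s:\{1,\dots,m\}\to\{1,\dots,n\}$, injective or not, defines a *substitution*. This is the homomorphism $s:A^{\otimes m}\to A^{\otimes n}$ with $f_i\mapsto f_{s(i)}$.

### The construction

For $f\in A$, the element $rf_2\in A\otimes A$ is a function of two variables. For each $n$, define derivations $H_1,\dots,H_n$ of $A^{\otimes n}$ by
$$H_jf_i=(rf_2)(x_j,x_i)\qquad(1\le i,j\le n).\tag{2}$$
The Leibniz rule in $f$ follows from that for $r$. Geometrically, $H_j$ moves every point $x_i$, *including $x_j$ itself*, with velocity $b(x_j,x_i)$. For $i\ne j$, formula (2) says $H_jf_i=r_{ji}f_i$.

Every substitution $s$ satisfies
$$sH_j=H_{s(j)}\,s.\tag{3}$$
Indeed, both sides are derivations along $s$, and both send $f_i$ to $(rf_2)(x_{s(j)},x_{s(i)})$.

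For an ordering $w$ of $1,\dots,n$, define a formal diffeomorphism $J[w]$ of $X^n$ by
$$J[w]\,f_i=\exp\Bigl(\hbar\sum_{j\text{ after }i\text{ in }w}H_j\Bigr)f_i.\tag{4}$$
For $n=2$ this reads
$$J[12]:\ f_1\mapsto e^{\hbar H_2}f_1,\ \ f_2\mapsto f_2;\qquad\quad J[21]:\ f_1\mapsto f_1,\ \ f_2\mapsto e^{\hbar H_1}f_2.$$
We show that the formal diffeomorphism
$$R=J[12]^{-1}J[21]\tag{5}$$
has the required properties. Since pullback reverses composition, this is the pullback by (1).

### Step 1. The derivations $H_j$ commute

First let $n=3$. Checking on generators, we see that $H_1=r_{12}+r_{13}$ on functions of $x_2,x_3$. Likewise $H_2=r_{21}+r_{23}=r_{23}-r_{12}$ on functions of $x_1,x_3$. Since $r_{12}f_3=0$, we get
$$[H_1,H_2]f_3=(r_{12}+r_{13})\,r_{23}f_3-(r_{23}-r_{12})\,r_{13}f_3=\mathrm{CYB}(r)f_3=0.$$
Now take any $n$ and any indices $i,j,k$, not necessarily distinct. Apply the substitution $(1,2,3)\mapsto(j,k,i)$ and use (3). This gives $[H_j,H_k]f_i=0$. Hence $[H_j,H_k]=0$.

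### Step 2. The quantum Yang–Baxter equation

Let $i<j$, and let $w$ be an ordering of $1,2,3$ in which $j$ comes immediately after $i$. Let $w'$ be obtained by exchanging them. We claim that
$$J[w]\,R_{ij}=J[w'].\tag{6}$$

Let $k$ be the third index. The two sides agree on $f_k$, because $R_{ij}$ fixes $f_k$ and the same indices come after $k$ in $w$ and in $w'$.

Let $s$ be the substitution $(1,2)\mapsto(i,j)$, so that $R_{ij}s=sR$. Put $E=e^{\hbar H_k}$ if $k$ is last in $w$, and $E=1$ if $k$ is first. By Step 1 the exponentials in (4) factor, so
$$J[w]:\ f_i\mapsto Ee^{\hbar H_j}f_i,\ \ f_j\mapsto Ef_j;\qquad\quad J[w']:\ f_i\mapsto Ef_i,\ \ f_j\mapsto Ee^{\hbar H_i}f_j.$$
By (3), this says $J[w]\,s=E\,s\,J[12]$ and $J[w']\,s=E\,s\,J[21]$. Therefore
$$J[w]\,R_{ij}\,s=J[w]\,s\,R=E\,s\,J[12]\,R=E\,s\,J[21]=J[w']\,s.$$
So the two sides of (6) also agree on $f_i$ and $f_j$, which proves the claim.

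Apply (6) along the two chains
$$123\to213\to231\to321,\qquad 123\to132\to312\to321.$$
The result is
$$J[123]\,R_{12}R_{13}R_{23}=J[321]=J[123]\,R_{23}R_{13}R_{12}.$$
Cancelling $J[123]$ gives the quantum Yang–Baxter equation.

### Step 3. The classical limit

For $n=2$ we have $H_2f_1=r_{21}f_1=-rf_1$ and $H_1f_2=rf_2$. So, modulo $\hbar^2$,
$$Rf_1\equiv f_1-\hbar H_2f_1=f_1+\hbar\,rf_1,\qquad Rf_2\equiv f_2+\hbar H_1f_2=f_2+\hbar\,rf_2.$$
The coefficient of $\hbar$ in $R$ is a derivation that agrees with $r$ on generators. Hence it equals $r$.

### Step 4. Unitarity

By (3), conjugation by the flip $x_1\leftrightarrow x_2$ exchanges $H_1$ and $H_2$. It therefore exchanges $J[12]$ and $J[21]$. Hence $R_{21}=J[21]^{-1}J[12]=R^{-1}$. This proves Theorem 1. ∎

## 3. The non-unitary case

**Theorem 2** (Etingof–Graña [EG]). *Let $r$ be any derivation of $A\otimes A$ with $\mathrm{CYB}(r)=0$. Then there is a formal diffeomorphism $R=1+\hbar r+O(\hbar^2)$ of $X^2$ with $R_{12}R_{13}R_{23}=R_{23}R_{13}R_{12}$.*

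*Proof.* Replace (2) by
$$H_jf_i=\begin{cases}\phantom{-}(rf_2)(x_j,x_i),& i\ge j,\\ -(rf_1)(x_i,x_j),& i<j.\end{cases}\tag{2$'$}$$
This agrees with (2) when $r+r_{21}=0$. Define $J[w]$ and $R$ by (4) and (5). Checking on generators, we see that (3) still holds for given $s$ and $j$, provided that
$$l<j\iff s(l)<s(j)\qquad\text{for all }l.\tag{7}$$

Steps 2 and 3 used only three facts:

- identity (3) for strictly increasing $s$;
- the formulas $H_2f_1=-rf_1$ and $H_1f_2=rf_2$ for $n=2$;
- the commutativity of the $H_j$.

The first follows from (7) and the second from (2′). It remains to prove the third.

On $A^{\otimes3}$, consider the Gaudin operators
$$G_1=r_{12}+r_{13},\qquad G_2=r_{23}-r_{12},\qquad G_3=-r_{13}-r_{23}.$$
Their sum is zero and $[G_1,G_2]=\mathrm{CYB}(r)=0$, so they commute pairwise. By (2′), $H_j=G_j$ on functions independent of $x_j$. If $\{i,j,k\}=\{1,2,3\}$, then $H_kf_i=G_kf_i$ is independent of $x_j$, so $H_jH_kf_i=G_jG_kf_i$. Hence
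$$[H_2,H_3]f_1=[H_1,H_3]f_2=[H_1,H_2]f_3=0.$$

Now take any $n$, any $j<k$ and any $i$. Apply to one of these three identities the substitution shown below.

| Case | Identity | Image of $(1,2,3)$ |
|---|---|---|
| $i<j$ | $[H_2,H_3]f_1=0$ | $(i,j,k)$ |
| $j\le i<k$ | $[H_1,H_3]f_2=0$ | $(j,i,k)$ |
| $k\le i$ | $[H_1,H_2]f_3=0$ | $(j,k,i)$ |

In each row, (7) holds for both derivations in the identity. So (3) gives $[H_j,H_k]f_i=0$, as required. ∎

## 4. An example

Let $X$ be a finite-dimensional associative algebra, let $c\in X$, and let $r(x,y)=(xcy,-ycx)$, as in [ES, Example 2]. The vector field $H_1$ on $X^2$ is the system
$$\dot x=-xcx,\qquad \dot y=-ycx.$$
Its flow at time $t$ is
$$(x,y)\mapsto\bigl(x(1+tcx)^{-1},\ y(1+tcx)^{-1}\bigr).$$
Thus $\sigma_x(y)=y(1+\hbar cx)^{-1}$, and (1) gives
$$(RF)(x,y)=F\bigl(x(1+\hbar cy),\ y(1+\hbar cx+\hbar^2cxcy)^{-1}\bigr).$$
This is the R-matrix of [ES, Example 4].
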